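\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Zb}{\mathbb{Z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spa}{Spa}

\title{Artin--Schreier Descent in the Drinfeld Tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colmez, Dospinescu and Nizio\l{} proved that the mod $p$ \'etale cohomology of the coverings of Drinfeld's half-plane is profinite over every finite extension of the ground field, and left open whether this remains true over $\Cp$. We show that it fails for all non-trivial coverings in the Drinfeld tower, in every dimension and for every $p$-adic ground field. Moreover, the cohomology over a complete algebraically closed field $C$ grows whenever $C$ is enlarged. For the first covering both statements hold in all degrees from $1$ up to the dimension. The classes responsible are explicit, and are parametrised by the ring of integers of the tilt $C^{\flat}$. We obtain them by determining which Artin--Schreier coverings of the perfectoid punctured disc descend to a finite level of the tower.
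\end{abstract}

\tableofcontents

\section*{Introduction}

Let $F$ be a finite extension of $\mathbb{Q}_p$, with uniformiser $\varpi$ and residue field $\Fb_q$, and let $\breve F$ be the completion of its maximal unramified extension. For $d\geq 2$, Drinfeld's symmetric space is the rigid analytic variety
$$\Omega=\mathbb{P}^{d-1}\setminus\bigcup_{H}H,$$
where $H$ runs through the $F$-rational hyperplanes. In \cite{Dr} Drinfeld constructed a $\GL_d(F)$-equivariant tower $(\M_n)_{n\geq 0}$ of finite \'etale coverings of $\M_0=\Omega_{\breve F}\times\Zb$. The quotient $\M_n^{\varpi}$ by the central element $\varpi$ has a model over $F$. The following is known about the mod $p$ cohomology of these spaces (see \cite{CDN21} and \cite[Th\'eor\`eme 0.5]{CDN23}).

\begin{theorem}[Colmez--Dospinescu--Nizio\l]\label{thm:cdn}
The groups $H^i(\Omega_{\Cp},\Fb_p)$ are dual to generalised Steinberg representations. If $d=2$ and $K/F$ is finite, then $H^i(\M^{\varpi}_{n,K},\Fb_p)$ is profinite, and its Pontryagin dual is a smooth representation of $\GL_2(F)$ of finite presentation.
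\end{theorem}

Cohomology is topologised by means of the restriction maps to quasi-compact open subsets, whose cohomology is regarded as discrete. The second assertion of Theorem \ref{thm:cdn} is a main step in the description of the cohomology of the tower for $\GL_2(\mathbb{Q}_p)$ in terms of the $p$-adic Langlands correspondence \cite{CDN23}. That description concerns classes defined over finite extensions $K$, and its authors raise two points about the cohomology over $\Cp$. They leave open whether $H^1(\M^{\varpi}_{n,\Cp},\Fb_p)$ is profinite \cite[Remarque 0.6(iii)]{CDN23}, and they report in their introduction that they found no interpretation of the classes which appear only over $\Cp$.

We answer the first question in the negative, in all dimensions. Throughout, $C$ denotes a complete algebraically closed extension of $\breve F$.

\begin{theorem}\label{thm:main}
Let $d\geq 2$ and $n\geq 1$, and let $\Sigma$ be a connected component of $\M_{n,C}$. Assume that $i=1$, or that $n=1$ and $1\leq i\leq d-1$.
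\begin{itemize}
\item[(a)] There is an affinoid open subset $U\subset\Sigma$, such that $H^i(\Sigma,\Fb_p)\rightarrow H^i(U,\Fb_p)$ has infinite image. In particular, $H^i(\Sigma,\Fb_p)$ is not profinite.
\item[(b)] For every complete algebraically closed extension $C'\supsetneq C$, the map $H^i(\Sigma,\Fb_p)\rightarrow H^i(\Sigma_{C'},\Fb_p)$ is not surjective.
\end{itemize}
\end{theorem}

Since $\M^{\varpi}_{n,C}$ is a finite disjoint union of such components, the same statements hold for it.

For a disc, assertions like (a) and (b) are familiar: one uses the Kummer classes of the functions $1+ax$, whose zeros lie just beyond the boundary. The coverings of $\Omega$ are much closer to being proper. They have proper quotients by discrete groups, and the cohomology of these quotients is finite \cite{Sch13}. On the Lubin--Tate side, the cohomology attached to an admissible representation is independent of $C$ \cite{Sch18}. The classes behind Theorem \ref{thm:main} have a different origin, and their natural parameters lie in the tilt $C^{\flat}$.

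\begin{theorem}\label{thm:kappa}
Let $J_n$ be the set of integers $1\leq j\leq q^n-2$ which are prime to $p$. There is an injective homomorphism
$$\kappa\colon\bigoplus_{j\in J_n}\Oo_{C^{\flat}}\hookrightarrow H^1(\M_{n,C},\Fb_p),$$
compatible with all continuous $\breve F$-embeddings $C\rightarrow C'$.
\end{theorem}

For $C=\Cp$ this identifies, with mod $p$ coefficients, a part of the cohomology which is invisible over finite extensions of $F$. It also shows that for $q^n>2$ the inertia group of $F$ acts faithfully on the cohomology of the single space $\M_{n,\Cp}$ (Corollary \ref{cor:inertia}).

To define $\kappa$ we pass to infinite level. The tilt $\M_{\infty}$ of the limit of the tower carries a nowhere vanishing function $t$ of absolute value less than $1$, that is, a map to the perfectoid punctured open unit disc $\Db^*$ over $C^{\flat}$. We say that a class in $H^1(\Db^*,\Fb_p)$ has \emph{level $n$}, if its pullback to $\M_{\infty}$ lies in the image of $H^1(\M_{n,C},\Fb_p)$.

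\begin{theorem}[Artin--Schreier Descent]\label{thm:descent}
A class in $H^1(\Db^*,\Fb_p)$ has level $n$ for some $n$, if and only if it is the class of a covering
$$y^p-y=c_1t^{-1}+\dots+c_rt^{-r},\qquad c_1,\dots,c_r\in\Oo_{C^{\flat}}.$$
\end{theorem}

Our arguments depend on the description of $\M_{\infty}$ by Scholze--Weinstein \cite{SW13,SW20}, which contains the isomorphism of Faltings and Fargues between the Drinfeld and Lubin--Tate towers. We also use that a suitable quotient of $\M_{\infty}$ is open in a perfectoid polydisc. Quotients of this kind were introduced by Ludwig \cite{Lu} and Johansson--Ludwig \cite{JL}, in order to study Scholze's functor on principal series; their description through the Fargues--Fontaine curve is due to Hansen (see the appendix of \cite{JL}). These are the closest predecessors of our method. The geometry of the first covering enters through the work of Teitelbaum \cite{Te} and Wang \cite{Wa}, and higher degrees are reached with the help of Bloch--Kato \cite{BK}.

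We do not compute the full cohomology of $\M_{n,C}$. We also make no claim about $p$-adic coefficients, or about degrees $i\geq 2$ at levels $n\geq 2$.

\section{A reminder of the Drinfeld tower}

This section collects the results from the literature which we need. Only Lemma \ref{lemma:action} and Proposition \ref{prop:torsor} will be proved.

\subsection{Recollection}

From now on we abbreviate $H^i_{\text{\'et}}(X,\Fb_p)$ to $H^i(X)$. Rigid spaces over $C$ are regarded as diamonds, that is, as sheaves on perfectoid spaces over $C^{\flat}$. This does not change $H^i$, which may also be computed in the v-topology \cite[Propositions 14.7, 14.8 and Lemma 15.6]{Sch17}.

A point will always be a point of rank one, and $\Hc(x)$ denotes the completed residue field at $x$. For a complete valued field $L$ we write $I_L$ for the inertia subgroup of its absolute Galois group $G_L$. A class in $H^1(L)$ is \emph{unramified}, if it vanishes on $I_L$. The pair $I_L\subset G_L$ is unchanged by completed perfection and by tilting. If $L'$ is the completion of an algebraic extension of $L$, then $I_{L'}=I_L\cap G_{L'}$.

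Let $\mathbb{H}$ be the formal $\Oo_F$-module of dimension $1$ and height $d$ over $\overline{\Fb}_q$, and put $Q=q^d$. We choose a coordinate $t$ on $\mathbb{H}$ with $[\varpi](t)=t^Q$. The endomorphism ring of $\mathbb{H}$ is the maximal order $\Oo_D$ of the central division algebra $D$ over $F$ of invariant $1/d$, and elements of $\mathfrak{m}_D^n$ act by power series in $t^{q^n}$ (see \cite{GH}). We write $\Gamma_0=\Oo_D^{\times}$, and $\Gamma_n=1+\mathfrak{m}_D^n$ for $n\geq 1$.

\begin{lemma}\label{lemma:action}
For $g\in\Gamma_0$ we have $g(t)\in\Fb_Q[[t]]$. If $g\in\Gamma_n$ with $n\geq 1$, then $g(t)\equiv t\bmod t^{q^n}$. If $g\notin\Gamma_1$, then $g'(0)\neq 1$.
\end{lemma}

\begin{proof}
The first assertion holds because $g$ commutes with $[\varpi]$. Writing $g=1+h$, we have $g(t)=t+_{\mathbb{H}}h(t)$. This is congruent to $t$ modulo $h(t)$, and its derivative at $0$ is $1+h'(0)$. If $g\notin\Gamma_1$, then $h$ is an automorphism, and hence $h'(0)\neq 0$.
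\end{proof}

Let $\Db$ be the perfectoid open unit disc over $C^{\flat}$, with coordinate $t$. Its points with values in $\Spa(R,R^+)$ are the topologically nilpotent elements $R^{\circ\circ}$. The formal module $\mathbb{H}$ turns $\Db$ into a sheaf of $D$-modules.

For a perfectoid space $S$ over $C^{\flat}$, let $X_S$ be the relative Fargues--Fontaine curve attached to $F$. The untilt of $S$ over $C$ defines a Cartier divisor $\infty\subset X_S$. We denote by $\E$ the vector bundle $\Oo(1/d)$, which has rank $d$ and degree $1$. For the following facts see \cite[Chapters 4 and 8]{FF} and \cite[Section II.2]{FS}, in particular Proposition II.2.5 there.

\begin{theorem}[Fargues--Fontaine, Fargues--Scholze]\label{thm:curve}
\begin{itemize}
\item[(a)] We have $H^0(X_S,\Oo)=\underline{F}(S)$, and every class in $H^1(X_S,\Oo)$ vanishes pro-\'etale locally on $S$.
\item[(b)] There is a $D$-linear isomorphism $H^0(X_S,\E)\simeq\Db(S)$, functorial in $S$.
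\item[(c)] The bundle $\E$ is stable over geometric points. Over $C^{\flat}$, the line bundle $\det\E$ has a section $\delta$ with divisor $\infty$.
\end{itemize}
\end{theorem}

\begin{definition}
We denote by $\M_{\infty}\subset\Db^d$ the sheaf of tuples $(s_1,\dots,s_d)$ of sections of $\E$, such that $s_1\wedge\dots\wedge s_d\in\underline{F^{\times}}\cdot\delta$. The coordinate of $s_i$ is denoted by $t_i$, and we put $t=t_1$.
\end{definition}

In other words, $\M_{\infty}$ classifies injections $\Oo^d\rightarrow\E$ whose cokernel is a line bundle on $\infty$. The function $t$ defines a $D^{\times}$-equivariant map from $\M_{\infty}$ to $\Db^*=\Db\setminus\{0\}$. The next result can be found in \cite[Sections 6.5 and 7.2]{SW13} and \cite[Lectures 23 and 24]{SW20}.

\begin{theorem}[Scholze--Weinstein]\label{thm:tower}
The sheaf $\M_{\infty}$ is a perfectoid space, and there are compatible maps $\M_{\infty}\rightarrow\M_{n,C}$ which are pro-\'etale $\Gamma_n$-torsors. These maps, and the functions $t_i$, are compatible with continuous $\breve F$-embeddings $C\rightarrow C'$.
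\end{theorem}

Let $u_1,\dots,u_{d-1}$ be the standard affine coordinates on $\mathbb{P}^{d-1}$. They are invertible on $\Omega$. We denote by $\eta\in\Omega_{\Cp}$ the point given by the Gauss norm in these coordinates.

\begin{theorem}[Teitelbaum, Wang]\label{thm:vertex}
For every point $x\in\M_{1,\Cp}$ above $\eta$, the extension $\Hc(x)/\Hc(\eta)$ is unramified and non-trivial.
\end{theorem}

Indeed, $\eta$ corresponds to a vertex of the Bruhat--Tits building. By \cite{Te} for $d=2$, and \cite{Wa} in general, the first covering reduces above a vertex to the Deligne--Lusztig covering, whose connected components have degree $(q^d-1)/(q-1)$.

\subsection{Forgetting a section}

Let $Z\subset\Db^{d-1}$ be the locus where $s_1,\dots,s_{d-1}$ are linearly independent over $F$. It is open, because the coefficients of a linear relation can be taken from the compact set of primitive vectors in $\Oo_F^{d-1}$. Let $N\simeq F^{d-1}$ be the unipotent subgroup of $\GL_d(F)$ which fixes $s_1,\dots,s_{d-1}$, and adds a linear combination of them to $s_d$. The following is a variant of Hansen's description in \cite{JL}.

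\begin{proposition}\label{prop:torsor}
The map $\M_{\infty}\rightarrow Z\times\underline{F^{\times}}$, given by $(s_1,\dots,s_{d-1})$ and $(s_1\wedge\dots\wedge s_d)/\delta$, is a pro-\'etale $N$-torsor.
\end{proposition}

\begin{proof}
Consider a geometric point of $Z$. Let $\mathcal{F}\subset\E$ be the saturation of the subsheaf generated by $s_1,\dots,s_{d-1}$, and let $r\leq d-1$ be its rank. By stability $\deg\mathcal{F}\leq 0$. A suitable choice of $r$ of the sections gives an injection $\Oo^r\rightarrow\mathcal{F}$, which is then an isomorphism for degree reasons. Hence $H^0(\mathcal{F})$ has dimension $r$ over $F$, and linear independence forces $r=d-1$.

It follows that for every $S\rightarrow Z$ the section $s_1\wedge\dots\wedge s_{d-1}$ vanishes nowhere on $X_S$. Taking the wedge product with it yields an exact sequence
$$0\rightarrow\Oo^{d-1}\rightarrow\E\rightarrow\det\E\rightarrow 0.$$
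The fibre of our map over $a\in\underline{F^{\times}}(S)$ is the sheaf of lifts of $a\delta$ to a section of $\E$. By Theorem \ref{thm:curve}(a) this is a pro-\'etale torsor under $\underline{F}^{d-1}$.
\end{proof}

\begin{corollary}\label{cor:fields}
Let $\widetilde{x}\in\M_{\infty}$ have image $z\in Z$. Then $\Hc(\widetilde{x})$ is the completion of a Galois extension of $\Hc(z)$, whose group is a finitely generated $\Zb_p$-module.
\end{corollary}

\begin{proof}
The group in question is the image of a continuous homomorphism $G_{\Hc(z)}\rightarrow N$, and thus a compact subgroup of $F^{d-1}$.
\end{proof}

\section{Artin--Schreier classes and descent}

The aim of this section is Theorem \ref{thm:descent}. We write $\wp(y)=y^p-y$, and denote by $[f]$ the class of the covering $\wp(y)=f$. It is additive in $f$, and satisfies $[f^p]=[f]$. We will repeatedly use that $\wp$ is bijective on topologically nilpotent elements, with inverse $f\mapsto-\sum_{k\geq 0}f^{p^k}$.

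\subsection{Annuli and Gauss norms}

We begin with two standard computations. All radii are taken in $|C^{\flat}|$. Since perfection does not affect \'etale cohomology, Lemma \ref{lemma:annulus} applies to perfectoid annuli and discs as well.

\begin{lemma}\label{lemma:annulus}
Let $A$ be a closed annulus over $C^{\flat}$ with coordinate $t$, possibly a circle, and let $|\cdot|_A$ be its supremum norm. The map $(c_j)\mapsto[\sum c_jt^j]$ is an isomorphism
$$\bigoplus_{j\in\Zb,\ p\nmid j}C^{\flat}\big/\{c:|ct^j|_A<1\}\simeq H^1(A).$$
The same holds for a closed disc, with the sum restricted to $j>0$.
\end{lemma}

\begin{proof}
The group $H^1(A)$ is the cokernel of $\wp$ on $\Oo(A)$, or equivalently on
$$\Oo(A)/\Oo(A)^{\circ\circ}=\bigoplus_{i}C^{\flat}\big/\{c:|ct^i|_A<1\}.$$
On the summand $i=0$ the map $\wp$ is surjective. For $i\neq 0$, Frobenius maps the summand of index $i$ bijectively onto the summand of index $pi$. This implies the assertion.
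\end{proof}

We call the $c_j$ the \emph{coefficients} of a class on $A$. For $\beta\in H^1(\Db^*)$ with coefficients $c_j$ on the circle $|t|=\rho$, the number
$$\|\beta\|_{\rho}=\max\bigl(1,\max_j|c_j|\rho^j\bigr)$$
is well-defined.

\begin{lemma}\label{lemma:gauss}
Let $M$ be the completed perfection of $C^{\flat}(w_1,\dots,w_m)$ for the Gauss norm. Let $f=\sum c_jw_1^{-j}$ be a finite sum over integers $j$ prime to $p$, with $c_j\in C^{\flat}$. Then $[f]\in H^1(M)$ is unramified if and only if $|f|\leq 1$.
\end{lemma}

\begin{proof}
We may replace $M$ by the completion of $C^{\flat}(w_1,\dots,w_m)$. If $|f|\leq 1$, the equation $\wp(y)=f$ is \'etale over the valuation ring. Otherwise choose $a\in C^{\flat}$ with $|a|^p=|f|$. A root $y$ satisfies $|y|=|a|$, and the residue of $y/a$ is a $p$-th root of the residue of $f/a^p$. The latter is a non-zero Laurent polynomial with exponents prime to $p$, and therefore not a $p$-th power. Thus the residue field extension is inseparable.
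\end{proof}

\subsection{Polar parts}

The function $1/t$ does not descend to any finite level. However, an Artin--Schreier covering only depends on the polar part of its equation, and polar parts do descend.

\begin{definition}
The sheaf of \emph{polar parts} is the quotient $\Pc=\Oo/\Oo^{\circ\circ}$ of v-sheaves on perfectoid spaces over $C^{\flat}$, where $\Oo^{\circ\circ}$ has sections $R^{\circ\circ}$ on $\Spa(R,R^+)$.
\end{definition}

As $\wp$ is bijective on $\Oo^{\circ\circ}$, the Artin--Schreier sequence induces an exact sequence
$$0\rightarrow\Fb_p\rightarrow\Pc\xrightarrow{\ \wp\ }\Pc\rightarrow 0.$$
We denote the boundary map by $\partial\colon\Pc(\M_{n,C})\rightarrow H^1(\M_{n,C})$.

\begin{lemma}\label{lemma:polar}
Let $f\in\Oo_{C^{\flat}}[t^{-1}]$, and assume that $f(g(t))-f(t)\in t\,\Oo_{C^{\flat}}[[t]]$ for all $g\in\Gamma_n$. Then the image of $f$ in $\Pc(\M_{\infty})$ descends to $\Pc(\M_{n,C})$, and $\partial f$ pulls back to $[f]\in H^1(\M_{\infty})$.
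\end{lemma}

\begin{proof}
By Theorem \ref{thm:tower} we have $\M_{\infty}\times_{\M_{n,C}}\M_{\infty}=\underline{\Gamma_n}\times\M_{\infty}$. The difference of the two pullbacks of $f$ to this space has absolute value at most $|t|<1$ at every point. It is therefore topologically nilpotent on every affinoid open subset, and vanishes in $\Pc$. The sheaf property gives the first assertion, and the second follows from naturality of the boundary map.
\end{proof}

\begin{lemma}\label{lemma:examples}
Let $c\in\Oo_{C^{\flat}}$. The hypothesis of Lemma \ref{lemma:polar} holds for $f=ct^{-j}$ with $1\leq j\leq q^n-2$, and for $f=c(t^{-Q}-t^{-1})$ with any $n\geq 1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:action} we have $g(t)^{-j}-t^{-j}\in t^{q^n-1-j}\,\Fb_Q[[t]]$ for $g\in\Gamma_n$. This settles the first case. It also shows that $h=g(t)^{-1}-t^{-1}$ lies in $\Fb_Q[[t]]$. Hence $h^Q-h$ has no constant term, which settles the second case.
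\end{proof}

\begin{definition}\label{defi:classes}
For $c_j,b\in\Oo_{C^{\flat}}$ and $n\geq 1$ we define classes in $H^1(\M_{n,C})$ by
$$\kappa\bigl((c_j)_{j\in J_n}\bigr)=\partial\Bigl(\sum_{j\in J_n}c_jt^{-j}\Bigr),\qquad\alpha(b)=\partial\bigl(b(t^{-Q}-t^{-1})\bigr).$$
\end{definition}

Both maps are additive, and compatible with change of level and with continuous $\breve F$-embeddings $C\rightarrow C'$. The pullback of $\alpha(b)$ to $\M_{\infty}$ is
\begin{equation}\label{eqn:alpha}
\bigl[(b^{1/Q}-b)\,t^{-1}\bigr].
\end{equation}
We introduce $\alpha$ in order to include the case $q=2$, $n=1$, where $J_n$ is empty.

\subsection{Proof of the Descent Theorem}

\subsubsection{A uniform bound}

In characteristic $0$, all $\Fb_p$-torsors on a polydisc split on one and the same smaller polydisc. Artin--Schreier coverings in characteristic $p$ do not have this property. The discrepancy bounds the classes of a given level.

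\begin{proposition}\label{prop:bound}
For $n\geq 1$ and a radius $0<\rho<1$ there is a constant $R$, such that $\|\beta\|_{\rho}\leq R$ for all $\beta\in H^1(\Db^*)$ of level $n$.
\end{proposition}

\begin{proof}
Choose an extension $C'$ of $C$, and an element $\tau\in C'^{\flat}$, such that $t\mapsto\tau$ induces on $C^{\flat}[t]$ the Gauss norm of radius $\rho$. We work over $C'$. Since $\Db(C'^{\flat})$ has infinite dimension over $F$, we can complete $\tau$ to a point $z\in Z(C'^{\flat})$. Let $\widetilde{Z}\rightarrow Z$ be the restriction of the torsor of Proposition \ref{prop:torsor} to $Z\times\{1\}$, and lift $z$ to $\widetilde{z}\in\widetilde{Z}(C'^{\flat})$.

The image of $\widetilde{z}$ in the smooth space $\M_{n,C'}$ is the centre of a closed polydisc $\Delta$, open in $\M_{n,C'}$. Let $\Delta'\subset\Delta$ be obtained by multiplying all radii by $|p|^2$. Line bundles on $\Delta$ are trivial, and every unit on $\Delta$ is a $p$-th power on $\Delta'$. By Kummer theory, $H^1(\Delta)\rightarrow H^1(\Delta')$ is zero. Hence every class of level $n$ vanishes on the preimage $V\subset\widetilde{Z}$ of $\Delta'$, which is an open neighbourhood of $\widetilde{z}$.

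The space $\widetilde{Z}$ is the limit of its quotients by the compact open subgroups $N_0\subset N$, and these quotients are \'etale over $Z$ \cite[Lemma 10.13]{Sch17}. An \'etale map is a local isomorphism at a $C'^{\flat}$-point. Therefore $V$ contains an $N_0$-torsor over a neighbourhood of $z$, for some $N_0$. We restrict it to a small closed disc $B$ through $z$, on which $t_2,\dots,t_{d-1}$ are constant and $t=\tau(1+s)$. A class in $H^1(B)$ which vanishes on this torsor is a character of the image of $\pi_1(B)\rightarrow N_0$. There are only finitely many such characters, and each vanishes on a smaller disc around $s=0$. We conclude that there is a radius $0<\epsilon<1$, such that every $\beta$ of level $n$ vanishes on the disc $|s|\leq\epsilon$.

Let $\beta$ be such a class, with $\|\beta\|_{\rho}>1$. On the circle $|t|=\rho$ we represent it by a finite sum $f=\sum_{p\nmid j}c_jt^j$ with $c_j\in C^{\flat}$, and expand $f(\tau(1+s))=\sum_ia_is^i$. We have $|a_i|\leq\|\beta\|_{\rho}$ for all $i$. By the choice of $\tau$, equality holds for $a_1=\sum jc_j\tau^j$. In terms of Lemma \ref{lemma:annulus}, the coefficient of index $1$ of $\beta$ on the disc $|s|\leq\epsilon$ is a finite sum
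$$a_1+a_p^{1/p}+a_{p^2}^{1/p^2}+\cdots,$$
in which the first term strictly dominates. Vanishing of this coefficient means $\|\beta\|_{\rho}\,\epsilon<1$. We may therefore take $R=1/\epsilon$.
\end{proof}

\subsubsection{Rescaling}

The central element $\varpi$ transports this bound to radii near $0$ and near $1$.

\begin{proof}[Proof of Theorem \ref{thm:descent}]
The coverings in the statement have finite level by Lemmas \ref{lemma:polar} and \ref{lemma:examples}. Conversely, let $\beta$ have level $n$; we may assume $n\geq 1$. Fix a radius $\rho_0$, write the constant of Proposition \ref{prop:bound} as $R=\rho_0^{-r}$, and put $\rho_k=\rho_0^{Q^k}$ for $k\in\Zb$.

The element $\varpi^k\in D^{\times}$ commutes with $\Gamma_n$, so $(\varpi^k)^*\beta$ has level $n$ too. It acts on $\Db^*$ by $t\mapsto t^{Q^k}$, and $[ct^{jQ^k}]=[c^{1/Q^k}t^j]$. This gives $\|(\varpi^k)^*\beta\|_{\rho_0}=\|\beta\|_{\rho_k}^{1/Q^k}$, and hence
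\begin{equation}\label{eqn:growth}
\|\beta\|_{\rho_k}\leq\rho_k^{-r}\qquad\text{for all }k\in\Zb.
\end{equation}
The annuli $A_k=\{\rho_k\leq|t|\leq\rho_{-k}\}$, with $k\geq 0$, exhaust $\Db^*$. Let $c_{j,k}\in C^{\flat}$ represent the coefficient of index $j$ of $\beta$ on $A_k$. It then represents this coefficient on every concentric annulus inside $A_k$.

Let $j>0$. By \eqref{eqn:growth} we have $|c_{j,k}|\leq\rho_{-k}^{-r-j}$, and the right hand side tends to $1$. For fixed $l$ and large $k$ we get $|c_{j,k}|\rho_{-l}^j<1$. Thus the coefficient of index $j$ vanishes on every $A_l$.

Let $j<0$. For $k\geq l$ we have $|c_{j,k}-c_{j,l}|<\rho_l^{|j|}$. The sequence therefore converges to an element $c_j\in C^{\flat}$, which represents the coefficient on all $A_l$. By \eqref{eqn:growth} we have $|c_j|\leq\rho_k^{|j|-r}$ for all $k\in\Zb$. Letting $k\rightarrow-\infty$ we obtain $|c_j|\leq 1$, and letting $k\rightarrow+\infty$ we obtain $c_j=0$ for $|j|>r$.

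Hence $\beta-[\sum_{j<0}c_jt^j]$ vanishes on each $A_l$. A torsor which is trivial on each member of an increasing exhaustion by connected open subsets is trivial, and the theorem follows.
\end{proof}

\section{The geometric cohomology of the coverings}

It remains to see that the classes of Definition \ref{defi:classes} do not vanish. We do so twice: globally for Theorem \ref{thm:kappa}, and at a single point for Theorem \ref{thm:main}.

\subsection{Injectivity}

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
Let $f=\sum_{j\in J_n}c_jt^{-j}$, and assume that $\partial f=0$. Then $f=\wp(\bar{y})$ for some $\bar{y}\in\Pc(\M_{n,C})$. The group $N$ fixes $t$, so $\nu^*\bar{y}-\bar{y}$ belongs to $H^0(\M_{n,C})$ for all $\nu\in N$.

Elements of $N$ have determinant $1$, and therefore preserve each copy of $\Omega_C$ in $\M_{0,C}$. Only finitely many components of $\M_{n,C}$ lie above such a copy. Since $N$ is divisible, it acts trivially on every finite set, and hence on $H^0(\M_{n,C})$. Thus $\nu\mapsto\nu^*\bar{y}-\bar{y}$ is a homomorphism from a divisible group to an $\Fb_p$-vector space, and must be zero.

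As $\wp$ is bijective on $\Oo^{\circ\circ}$, the pullback of $\bar{y}$ has a unique lift $y\in\Oo(\M_{\infty})$ with $\wp(y)=f$. By uniqueness $y$ is $N$-invariant. By Proposition \ref{prop:torsor} it descends to $Z\times\underline{F^{\times}}$, and we see that $[f]=0$ in $H^1(Z)$.

The Gauss point of $\Db^{d-1}$ of polyradius $(\rho,\dots,\rho)$ belongs to $Z$. Indeed, a linear relation between the $s_i$ would express one of the coordinates as a power series in the others. If $f\neq 0$, we have $|f|>1$ at this point for small $\rho$, and Lemma \ref{lemma:gauss} shows that $[f]\neq 0$ there. Hence $f=0$.
\end{proof}

\subsection{Proof of the main theorem}

\subsubsection{Ramification above a vertex}

In this paragraph we take $C=\Cp$. We fix a point $\widetilde{x}\in\M_{\infty}$ above $\eta$, and put $\rho=|t(\widetilde{x})|$, so that $0<\rho<1$. The field $\Hc(\widetilde{x})$ is the tilt of a completed algebraic extension of $\Hc(\eta)$. It therefore has the same value group as $C^{\flat}$, and its residue field has transcendence degree $d-1$ over $\overline{\Fb}_p$.

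\begin{lemma}\label{lemma:generic}
At $\widetilde{x}$ we have $|t-a|\geq\rho$ for every $a\in C^{\flat}$.
\end{lemma}

\begin{proof}
Let $x\in\M_{1,C}$ be the image of $\widetilde{x}$. The stabiliser of $\widetilde{x}$ in $\Gamma_0$ maps onto the Galois group of $\Hc(x)/\Hc(\eta)$, which is a non-trivial subgroup of $\Gamma_0/\Gamma_1$ by Theorem \ref{thm:vertex}. Choose $g\notin\Gamma_1$ in this stabiliser. If $|t-a|<\rho$, then also $|g(t)-a|<\rho$, and hence $|g(t)-t|<\rho$. This contradicts $g'(0)\neq 1$ (Lemma \ref{lemma:action}).
\end{proof}

\begin{proposition}\label{prop:ramified}
The elements $c\in\Oo_{C^{\flat}}$, for which $[c/t]\in H^1(\Hc(\widetilde{x}))$ is unramified, form a finite union of cosets of $\{c:|c|\leq\rho\}$.
\end{proposition}

\begin{proof}
Let $z\in Z$ be the image of $\widetilde{x}$. The field $\Hc(z)$ is the completed perfection of its subfield $E=C^{\flat}(t_1,\dots,t_{d-1})$. By Corollary \ref{cor:fields}, the residue field of $E$ has transcendence degree $d-1$ over $\overline{\Fb}_p$.

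Choose $\tau\in C^{\flat}$ with $|\tau|=\rho$, and put $w_1=t/\tau$. By Lemma \ref{lemma:generic} the residue of $w_1$ is transcendental. We complete it to a transcendence basis, and lift the latter to $w_1,\dots,w_{d-1}\in E$. The subfield $C^{\flat}(w_1,\dots,w_{d-1})$ carries the Gauss norm, and $E$ is finite over it, because $E$ is generated by $d-1$ elements. Hence $\Hc(z)$ is finite over the completed perfection $M$ of this subfield.

Consider the inclusions
$$I_{\Hc(\widetilde{x})}\subset I_{\Hc(z)}\subset I_M.$$
The second has finite index. By Corollary \ref{cor:fields}, the first is the inclusion of a normal subgroup whose quotient is a finitely generated $\Zb_p$-module. Therefore only finitely many continuous homomorphisms $I_M\rightarrow\Fb_p$ vanish on $I_{\Hc(\widetilde{x})}$. On the other hand, by Lemma \ref{lemma:gauss} the homomorphism
$$\Oo_{C^{\flat}}\rightarrow\Hom(I_M,\Fb_p),\qquad c\mapsto[c/t],$$
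has kernel $\{c:|c|\leq\rho\}$. The assertion follows.
\end{proof}

We fix a primitive $p$-th root of unity, and denote by $(u_j)\in H^1(\Omega_{\Cp})$ the Kummer class of $u_j$. For $T\subset\{1,\dots,d-1\}$ we write $(u_T)$ for the cup product of the $(u_j)$ with $j\in T$, and use the same symbol for its pullbacks.

\begin{corollary}\label{cor:infinite}
Let $n$, $i$ and $\Sigma$ be as in Theorem \ref{thm:main}, with $C=\Cp$. Let $U\subset\Sigma$ be an affinoid open subset containing a point $x$ above $\eta$, and let $b\in\Cp^{\flat}$ with $0<|b|<1$. There is a subset $T$ with $i-1$ elements, such that the classes
$$\alpha(b^{1/p^k})\cup(u_T),\qquad k\geq 0,$$
have infinitely many distinct restrictions to $U$.
\end{corollary}

\begin{proof}
Choose $\widetilde{x}$ above $x$. By \eqref{eqn:alpha}, the pullback of $\alpha(b^{1/p^k})$ to $\M_{\infty}$ is $[c_k/t]$, where $|c_k|=|b|^{1/(Qp^k)}$. These absolute values increase strictly to $1$, so the $c_k$ meet infinitely many cosets of $\{c:|c|\leq\rho\}$. By Proposition \ref{prop:ramified}, the classes $\alpha(b^{1/p^k})$ take infinitely many values in $H^1(\Hc(x))$ modulo unramified classes. This proves the case $i=1$.

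If $n=1$, then $\Hc(x)$ is unramified over $\Hc(\eta)$. By Lemma \ref{lemma:symbols}, the kernel of
$$H^1(\Hc(x))\rightarrow\bigoplus_{|T|=i-1}H^i(\Hc(x)),\qquad\gamma\mapsto\bigl(\gamma\cup(u_T)\bigr)_T,$$
consists of unramified classes. Our sequence therefore has infinite image in one of the finitely many summands.
\end{proof}

\subsubsection{Conclusion of the argument}

The passage from $\Cp$ to other fields rests on a standard specialisation argument.

\begin{lemma}\label{lemma:injective}
For an affinoid space $U$ over $\Cp$, the map $H^i(U)\rightarrow H^i(U_C)$ is injective.
\end{lemma}

\begin{proof}
Write $\Oo_C$ as a filtered colimit of flat $\Oo_{\Cp}$-algebras, topologically of finite type, and let $S_{\lambda}$ be their generic fibres. As a diamond, $U_C$ is the limit of the $U\times S_{\lambda}$. By \cite[Proposition 14.9]{Sch17}, a class which vanishes on $U_C$ vanishes on some $U\times S_{\lambda}$. The affinoid space $S_{\lambda}$ is non-empty, and hence has a $\Cp$-point. Restricting to it, we see that the class vanishes on $U$.
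\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We identify $\Cp$ with the completed algebraic closure of $\breve F$ in $C$. Connected rigid spaces over $\Cp$ are geometrically connected, so $\Sigma$ is the base change of a component of $\M_{n,\Cp}$. This component surjects onto $\Omega_{\Cp}$, and thus contains an affinoid $U$ as in Corollary \ref{cor:infinite}. That corollary and Lemma \ref{lemma:injective} imply (a), with the affinoid $U_C$.

For (b), observe that $C'^{\flat}\neq C^{\flat}$ by the tilting equivalence. Choose $c\in\Oo_{C'^{\flat}}\setminus C^{\flat}$. Its distance from the closed subfield $C^{\flat}$ is positive and at most $1$. Let $b\in\Cp^{\flat}$ be non-zero, with $|b|$ smaller than this distance. We have $|c+b-a|=|c-a|$ for all $a\in C^{\flat}$. Since $C^{\flat}$ is algebraically closed, $c\mapsto c+b$ defines an isometric automorphism of $C^{\flat}(c)$. Any two valued extensions of a valued field embed into a common one. Applying this to $C^{\flat}(c)$ and untilting, we obtain a complete algebraically closed field $C''$, and two isometric $C$-embeddings $\iota_1,\iota_2\colon C'\rightarrow C''$, with
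$$\iota_1^{\flat}(c)-\iota_2^{\flat}(c)=b.$$

By Corollary \ref{cor:infinite} and Lemma \ref{lemma:injective} there are $k$ and $T$, such that $\alpha(b^{1/p^k})\cup(u_T)$ is non-zero in $H^i(\Sigma_{C''})$. Consider the class
$$\gamma=\alpha(c^{1/p^k})\cup(u_T)\in H^i(\Sigma_{C'}).$$
Additivity and functoriality of $\alpha$ give
$$\iota_1(\gamma)-\iota_2(\gamma)=\alpha(b^{1/p^k})\cup(u_T)\neq 0.$$
The maps $\iota_1$ and $\iota_2$ agree on classes coming from $H^i(\Sigma)$. Hence $\gamma$ is not such a class.
\end{proof}

\subsection{Two consequences}

\subsubsection{The action of inertia}

Let $I_F$ be the inertia group of $F$, that is, the group of continuous $\breve F$-automorphisms of $\Cp$.

\begin{corollary}\label{cor:inertia}
Assume that $q^n>2$.
\begin{itemize}
\item[(a)] The group $I_F$ acts faithfully on $H^1(\M_{n,\Cp})$.
\item[(b)] For every continuous character $\chi\colon I_F\rightarrow\overline{\Fb}_p^{\times}$, the module $\overline{\Fb}_p(\chi)$ is a subquotient of $H^1(\M_{n,\Cp})$.
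\item[(c)] A class $\kappa((c_j))$ is fixed by an open subgroup of $I_F$, if and only if all $c_j$ lie in $\overline{\Fb}_p$. The other classes in the image of $\kappa$ are not defined over any finite extension of $\breve F$.
\end{itemize}
\end{corollary}

\begin{proof}
The set $J_n$ is non-empty, and $\kappa$ is injective and $I_F$-equivariant. It therefore suffices to consider the module $\Oo_{\Cp^{\flat}}$. Assertion (a) holds because the map $c\mapsto c^{\sharp}$ onto $\Oo_{\Cp}$ is equivariant.

Every $\chi$ is the reduction of $\sigma\mapsto\sigma(\varpi^a)/\varpi^a$ for a positive rational number $a$. Choose $c$ with $c^{\sharp}=\varpi^a$. Then $c\,\Oo_{\Cp^{\flat}}/c\,\mathfrak{m}_{\Cp^{\flat}}\simeq\overline{\Fb}_p(\chi)$, which proves (b).

If $c$ is fixed by an open subgroup, the Ax--Sen--Tate theorem shows that all $(c^{1/p^k})^{\sharp}$ lie in one finite extension of $\breve F$. This field is discretely valued, so $c=0$ or $|c|=1$. Applying this to the difference between $c$ and its residue, we obtain $c\in\overline{\Fb}_p$. The converse is clear, and (c) follows.
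\end{proof}

\subsubsection{Coverings of the symmetric space}

Theorem \ref{thm:main} also says something about $\Omega$ itself.

\begin{corollary}
For every complete algebraically closed extension $C'\supsetneq C$, there is a finite \'etale covering of $\Omega_{C'}$ which is not the base change of a finite \'etale covering of $\Omega_C$.
\end{corollary}

\begin{proof}
Let $\Sigma$ be a component of $\M_{1,C}$. By Theorem \ref{thm:main}(b) there is an $\Fb_p$-torsor $Y\rightarrow\Sigma_{C'}$ which is not defined over $C$. Base change from $C$ to $C'$ is fully faithful on finite \'etale coverings, since it preserves connected components. If $Y\rightarrow\Omega_{C'}$ were defined over $C$, then so would be the map to $\Sigma_{C'}$ and the action of $\Fb_p$. This is a contradiction.
\end{proof}

\appendix
\section{Results on Galois symbols}

We use the following consequence of the description of the graded pieces of $p$-adic vanishing cycles in \cite[Theorem 1.4 and Corollary 1.4.1]{BK}. A bar denotes the residue of an element.

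\begin{theorem}[Bloch--Kato]\label{thm:bk}
Let $K$ be a finite extension of $\breve F$ containing the $p$-th roots of unity. Let $L_K$ be the fraction field of the completed local ring of a smooth $\Oo_K$-scheme at a generic point of its special fibre. Let $\lambda\in K$ with $|p|^{p/(p-1)}<|\lambda|\leq 1$, and let $f,v_1,\dots,v_r\in L_K$. Assume that $f$, $1+\lambda f$ and the $v_j$ have absolute value $1$, and that
$$d\bar{f}\wedge d\bar{v}_1\wedge\dots\wedge d\bar{v}_r\neq 0.$$
Then $(1+\lambda f)\cup(v_1)\cup\dots\cup(v_r)$ is non-zero in $H^{r+1}(L_K)$.
\end{theorem}

\begin{lemma}\label{lemma:symbols}
Let $L$ be a finite unramified extension of the completion of $\Cp(u_1,\dots,u_m)$ for the Gauss norm. Let $\gamma\in H^1(L)$ be a class which is not unramified, and let $0\leq r\leq m-1$. There is a subset $T\subset\{1,\dots,m\}$ with $r$ elements, such that $\gamma\cup(u_T)\neq 0$.
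\end{lemma}

\begin{proof}
We first put $\gamma$ into the form required by Theorem \ref{thm:bk}. Write $\gamma=(w)$ with $|w|=1$, and $L'=L(y)$ with $y^p=w$. Let $\bar{L}$ be the residue field of $L$. The field $L$ is defectless by the stability theorem \cite[Theorem 5.3.2/1]{BGR}, and its value group is divisible. Hence the residue field extension of $L'/L$ is inseparable of degree $p$, and $L'$ has an orthonormal basis over $L$ containing $1$. Expanding $y$ in this basis, we get
$$y=a+\mu h,\qquad a\in L,\quad\mu\in\Cp,\quad|h|=1,\quad\bar{h}\notin\bar{L},$$
with $|a|\leq 1$ and $|\mu|\leq 1$.

If $|\mu|=1$, then $\bar{w}$ is not a $p$-th power in $\bar{L}$, and we put $\lambda=1$ and $f=w-1$. If $|\mu|<1$, we divide $y$ by $a$, and may assume $a=1$. A generator $\sigma$ of the Galois group acts trivially on the residue field, so
$$|p|^{1/(p-1)}=|\sigma y-y|=|\mu|\,|\sigma h-h|<|\mu|.$$
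The binomial formula now gives $w=1+\lambda f$, with $\lambda=\mu^p$ and $\bar{f}=\bar{h}^p$. In both cases $|p|^{p/(p-1)}<|\lambda|\leq 1$, and $\bar{f}$ is not a $p$-th power in $\bar{L}$. Thus $d\bar{f}\neq 0$.

The forms $d\bar{u}_1,\dots,d\bar{u}_m$ are a basis of the differentials of $\bar{L}$. Choose an index at which $d\bar{f}$ has a non-zero coefficient, and a subset $T$ with $r$ elements avoiding it. Then $d\bar{f}\wedge\bigwedge_{j\in T}d\bar{u}_j\neq 0$.

The field $L$ is the completion of a filtered union of fields $L_K$ as in Theorem \ref{thm:bk}, all with residue field $\bar{L}$. Therefore $H^{r+1}(L)$ is the colimit of the groups $H^{r+1}(L_K)$. A small perturbation of $\lambda$ and $f$ changes neither $\gamma$ nor $\bar{f}$, so we may assume that $\lambda\in K$ and $f\in L_K$ for large $K$. By Theorem \ref{thm:bk}, the class $\gamma\cup(u_T)$ is non-zero over every such $L_K$, and hence over $L$.
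\end{proof}

\section{Notation}

\begin{tabular}{p{2.2cm}p{11cm}}
$H^i(X)$ & \'etale cohomology with coefficients in $\Fb_p$ \\
$C$, $C^{\flat}$ & a complete algebraically closed extension of $\breve F$, and its tilt \\
$Q$ & the integer $q^d$ \\
$\Omega$, $\eta$ & Drinfeld's symmetric space of dimension $d-1$, and its Gauss point \\
$\M_n$, $\M_{\infty}$ & the covering of level $n$, and the tilted space at infinite level \\
$\Gamma_n$ & the Galois group of $\M_{\infty}$ over $\M_{n,C}$ \\
$\Db$, $\Db^*$ & the perfectoid open unit disc over $C^{\flat}$, and the punctured disc \\
$Z$, $N$ & the open subset of $\Db^{d-1}$ and the group of Proposition \ref{prop:torsor} \\
$\Hc(x)$, $I_L$ & the completed residue field at $x$, and the inertia group of $L$ \\
$[f]$, $(w)$ & the Artin--Schreier class of $f$, and the Kummer class of $w$ \\
$\Pc$ & the sheaf of polar parts $\Oo/\Oo^{\circ\circ}$ \\
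$\kappa$, $\alpha$ & see Definition \ref{defi:classes} \\
\end{tabular}

\end{document}
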